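\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,url}
\usepackage{thmtools,thm-restate}

\declaretheorem{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ABcol}{\textsc{($a$:$b$)-coloring}\xspace}
\newcommand{\Lcol}{\textsc{List ($a$:$b$)-coloring}\xspace}
\newcommand{\MSC}{\textsc{Multi Set Cover}\xspace}
\newcommand{\BP}{\textsc{Balanced $K$-Partition}\xspace}
\newcommand{\Mono}{\textsc{$(r,k)$-Monomial Testing}\xspace}

\title{Lower bounds for multicoloring and cliques\\ from the hardness of coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
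\maketitle

\begin{abstract}
An ($a$:$b$)-coloring gives $b$ out of $a$ colors to each vertex of a graph, with disjoint sets at the two ends of every edge. Its existence can be decided in time $(b+1)^n\poly(n)$. Bonamy, Kowalik, Pilipczuk, Soca{\l}a and Wrochna proved under the Exponential Time Hypothesis (ETH) that $b$ cannot be removed from the base. ETH has now been refuted, so their question is open again.

We study it under the weakest assumption that allows $b$ to matter for fixed $b$: that the chromatic number cannot be computed in subexponential time. This assumption alone implies that list multicoloring has no $c^n\poly(a)$-time algorithm for any constant $c$. It also implies that \MSC with demands at most $b$ needs time $b^{\Omega(n)}$ for every large $b$, and that the known algorithms for low-degree monomial testing are optimal.

The same assumption recovers two basic lower bounds of parameterized complexity. Finding a $k$-clique in an $N$-vertex graph needs time $N^{\Omega(k)}$, and binary constraint satisfaction with $k$ constraints and maximum degree three needs time $N^{\Omega(k/\log^2k)}$. The proofs rest on a reduction from the chromatic number to a partition problem with a linear-size universe and a constant number of families of small sets. For multicoloring without lists the question remains open.
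\end{abstract}

\section{Introduction}\label{sec:intro}

Given a graph $G$ on $n$ vertices and integers $a\ge b$, the \ABcol problem asks whether every vertex can receive $b$ colors from a palette of $a$ so that neighbors share no color. For $b=1$ this is ordinary coloring, which is solvable in time $2^n\poly(n)$~\cite{BHK}. In general it is the homomorphism problem for the Kneser graph $KG_{a,b}$. Nederlof~\cite{Nederlof} solved it in time $(b+1)^n\poly(n)$ by viewing it as an instance of \MSC, in which every element has to be covered a prescribed number of times.

Bonamy, Kowalik, Pilipczuk, Soca{\l}a and Wrochna~\cite{BKPSW} asked whether some base independent of $b$ is possible. Assuming the Exponential Time Hypothesis (ETH), they excluded the running time $f(b)\cdot2^{o(\log b)n}$, even for $a=\Theta(b^2\log b)$. They proved similar bounds for the list version of the problem and for testing whether a polynomial has a monomial with small individual degrees.

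In October 2026, preprints of OpenAI~\cite{OpenAI} and Anthropic~\cite{Anthropic} refuted ETH; Gaspers~\cite{Gaspers} gives a short proof. For fixed $a$ and $b$, an instance of \ABcol is a CNF formula of bounded width on $an$ variables, so it can now be solved in time $2^{o(n)}$. Thus the hard instances of~\cite{BKPSW} with a fixed palette are no longer hard. The same refutation removes the usual basis for the $N^{\Omega(k)}$ lower bound for \textsc{$k$-Clique}~\cite{CHKX}, and for Marx's $N^{\Omega(k/\log k)}$ bound for binary constraint satisfaction with $k$ constraints~\cite{Marx}.

Several replacements for ETH have been proposed. The Satisfiability Hypothesis preserves many lower bounds, but it loses a power in the exponent, so it cannot separate $c^n$ from $(b+1)^n$; see~\cite{MIT}, which also discusses Szeider's $k\times k$ Clique Hypothesis. Molter~\cite{Molter} derives running-time bounds for parameterized problems from $\mathrm{FPT}\ne\mathrm{W[1]}$.

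The chromatic number itself has so far resisted the new methods. They compute it in time subexponential in the number of \emph{edges}~\cite{Gaspers}. They also solve \textsc{Set Cover} in subexponential time when the sets have size $o(\sqrt{\log n})$~\cite{KKN}; see also~\cite{CMZ}. Neither result covers dense graphs with many large color classes. We therefore consider the following assumption.

\begin{definition}
The \emph{Coloring Hypothesis} (CH) states that, for some $\varepsilon>0$, the chromatic number of an $n$-vertex graph cannot be computed in time $\Oh(2^{\varepsilon n})$.
\end{definition}

This assumption cannot be avoided if $b$ is to matter. Replacing every vertex of $G$ by a clique of size $b$ gives a graph on $bn$ vertices that is $a$-colorable exactly when $G$ is ($a$:$b$)-colorable. So if CH fails, then \ABcol is solvable in time $\Oh(2^{\varepsilon n})$ for every fixed $b$ and every $\varepsilon>0$, with no restriction on $a$.

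\paragraph*{Our contribution.}
We show that CH is also strong enough to recover several of the lost bounds. The first says that a universal base for list multicoloring would force the base for ordinary coloring down to $1$.

\begin{restatable}{theorem}{thmlist}\label{thm:list}
Unless CH fails, there is no constant $c$ for which \Lcol can be solved in time $c^n\cdot a^{\Oh(1)}$. This holds even on complete bipartite graphs.
\end{restatable}

For the problem that Nederlof's algorithm solves, we obtain the right dependence on $b$ for every large fixed $b$.

\begin{restatable}{theorem}{thmmsc}\label{thm:msc}
Unless CH fails, there is $\gamma>0$ with the following property. For every sufficiently large $b$, \MSC with $n$ elements, $m$ sets and demands at most $b$ cannot be solved in time $\Oh(b^{\gamma n}\cdot m^{\Oh(1)})$.
\end{restatable}

The consequences of CH are not limited to covering problems.

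\begin{restatable}{theorem}{thmclique}\label{thm:clique}
Unless CH fails, there is $\alpha>0$ such that, for every sufficiently large $k$, \textsc{$k$-Clique} on $N$-vertex graphs cannot be solved in time $\Oh(N^{\alpha k})$.
\end{restatable}

\begin{restatable}{theorem}{thmcsp}\label{thm:csp}
Unless CH fails, binary CSP with $k$ constraints and domains of size at most $N$ cannot be solved in time $f(k)\cdot N^{o(k/\log^2k)}$, for any function $f$. This holds even if the constraint graph has maximum degree three.
\end{restatable}

In particular, CH implies $\mathrm{FPT}\neq\mathrm{W[1]}$, as well as every lower bound that has been derived from the $N^{\Omega(k)}$ bound for \textsc{$k$-Clique}. To our knowledge, it was not known before that an $N^{o(k)}$ algorithm for cliques would make the chromatic number subexponential. The exponent in Theorem~\ref{thm:csp} is optimal up to a polylogarithmic factor, since the new algorithms achieve $N^{\Oh(k/\sqrt{\log k})}$~\cite{Gaspers}. The standard reduction from \textsc{$k$-Clique} would give only the exponent $\Omega(\sqrt k)$.

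Finally, we recover the optimality of the $2^{\Oh(k\log r/r)}$ algorithms of Abasi et al.~\cite{Abasi} and Gabizon et al.~\cite{Gabizon}. This part uses CH only through a weak form of Theorem~\ref{thm:clique}.

\begin{restatable}{theorem}{thmmono}\label{thm:mono}
Unless CH fails, \Mono on a circuit $C$ cannot be solved in time $f(r)\cdot2^{g(r)k/r}\cdot|C|^{\Oh(1)}$, for any function $f$ and any $g(r)=o(\log r)$.
\end{restatable}

These results fall short of a full answer to the question of~\cite{BKPSW}. We do not decide CH, and we do not prove that CH forces the base to grow with $b$ for \ABcol without lists. The instances in Theorem~\ref{thm:list} store large tables in their lists, so $a$ and $b$ are exponential in $n$. That theorem therefore excludes a universal base, but it does not give the bound $2^{\Omega(n\log b)}$.

We now sketch the proofs. They all pass through \BP, in which one set must be picked from each of $K$ families so as to partition an $n$-element universe. Each set has at most $2n/K$ elements. We prove that CH gives a lower bound $2^{\pi n}$ for this problem, with $\pi>0$ independent of $K$. Small color classes can simply be bundled into such sets. A large class is too big to be listed, but there are few large classes, and they can be described by a sparse formula. The size of this formula and the meaning of ``small'' depend on each other. We break the circle by finding a range of class sizes that contains few vertices.

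The sets of a balanced instance are sparse, and this lets us shrink the universe. We arrange the elements in columns of height $t$, so that a set of the solution rarely meets a column twice. The $t$ covering constraints of a column are then replaced by $\Oh(t/\log t)$ counting constraints from a detecting family. This gives Theorems~\ref{thm:list} and~\ref{thm:msc}. For Theorem~\ref{thm:clique} we shrink the families instead. A family may have $2^{\Theta(n\log K/K)}$ sets, which would cost a factor $\log K$ in the exponent, and a container argument removes this factor.

Several ingredients come from earlier work. Partition problems with three families were introduced for \textsc{Set Cover} by Bj\"orklund and Kaski~\cite{BK} and Pratt~\cite{Pratt}. Bj\"orklund, Curticapean, Husfeldt, Kaski and Pratt~\cite{BCHKP} used them for the chromatic number, with the aim of improving the base $2$; this is the closest predecessor of our first step. The use of detecting families in lower bounds, and the gadget in which a vertex takes all its colors but one, are from~\cite{BKPSW}. Applying containers to canonical partial solutions is the idea of Koana, Kumabe and Nederlof~\cite{KKN}. The routing in Theorem~\ref{thm:csp} is in the spirit of the switching networks used by Curticapean, D\"oring, Neuen and Wang~\cite{CDNW}.

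\paragraph*{Outline.}
Section~\ref{sec:pre} defines the problems and collects the tools. Section~\ref{sec:partition} reduces the chromatic number to \BP. Theorems~\ref{thm:list} and~\ref{thm:msc} are proved in Section~\ref{sec:list}, Theorems~\ref{thm:clique} and~\ref{thm:csp} in Section~\ref{sec:clique}, and Theorem~\ref{thm:mono} in Section~\ref{sec:mono}.

\section{Preliminaries}\label{sec:pre}

\paragraph*{Notation.}
Logarithms are binary and $[t]=\{1,\dots,t\}$. We write $H$ for the binary entropy function. For $x\le1/2$, an $n$-element set has at most $2^{H(x)n}$ subsets of size at most $xn$. Algorithms and reductions are deterministic.

In our reductions, quantities such as $K$, $t$ and $\varepsilon$ are constants, and $n$ is large compared with them. Multiplicative constants and factors $\poly(n)$ may depend on these quantities. The constant hidden in an exponent of the form $2^{\Oh(x)n}$ is absolute. A reduction \emph{to a list of instances} has the property that its input is a YES-instance if and only if some instance on the list is.

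\paragraph*{Coloring and covering.}
In \Lcol, each vertex $v$ has a list $L(v)\subseteq[a]$, and its $b$ colors must come from $L(v)$. In \MSC, we are given a universe with a demand for each element, a family of $m$ subsets, and a budget. The task is to choose at most the budgeted number of sets so that every element is covered at least as often as it demands. It will not matter whether a set may be chosen twice.

\begin{definition}
An instance of \textsc{$K$-Partition} consists of an $n$-element universe $U$ and families $\Ff_1,\dots,\Ff_K$ of subsets of $U$. It asks for pairwise disjoint sets $S_1\in\Ff_1,\dots,S_K\in\Ff_K$ whose union is $U$; empty sets are allowed. The instance is \emph{balanced} if there are integers $s_1,\dots,s_K\le2n/K$ with sum $n$ such that all sets of $\Ff_i$ have size $s_i$. \BP is the restriction to balanced instances.
\end{definition}

In a balanced instance, the chosen sets are pairwise disjoint if and only if they cover $U$. For $K\ge4$, such an instance has at most $K\cdot2^{H(2/K)n}$ sets.

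\paragraph*{Sparsification and containers.}
We use the following two results.

\begin{lemma}[Sparsification Lemma~\cite{IPZ,CIP}]\label{lem:sparse}
For every $w\ge2$ and $\varepsilon>0$ there is a constant $D$ with the following property. Given a CNF formula $\varphi$ of width at most $w$ on $\nu$ variables, one can compute in time $2^{\varepsilon\nu}\poly(\nu)$ at most $2^{\varepsilon\nu}$ CNF formulas of width at most $w$ on the same variables, whose disjunction is equivalent to $\varphi$. In each of them, every variable occurs in at most $D$ clauses.
\end{lemma}

For a set family $\Ss$, let $\Ss_{\le\ell}$ consist of its members of size at most $\ell$.

\begin{lemma}[{\cite[Lemma 3.1]{KKN}}]\label{lem:containers}
Let $\Ss\subseteq2^X$ be closed under taking subsets, let $\ell$ be a positive integer, and let $d\ge1$ satisfy $|\Ss_{\le\ell}|<d^\ell$. Suppose that membership in $\Ss_{\le\ell}$ can be tested in time $\tau$. Then in time $\tau d^{2\ell}|X|^{\Oh(1)}$ one can list fewer than $d^\ell$ subsets of $X$, each of size less than $2\ell d$, such that every member of $\Ss$ is contained in one of them.
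\end{lemma}

\paragraph*{Detecting families.}
Lindstr\"om's detecting families~\cite{Lindstrom} identify vectors with bounded entries. We need to recognize the all-ones vector among nonnegative vectors with no bound on the entries. Statements of this kind are due to Grebinski and Kucherov~\cite{GK}, and were used for integer programming by Knop, Pilipczuk and Wrochna~\cite{KPW}. We include a proof of the version we need.

\begin{lemma}\label{lem:detect}
For every $t\ge2$ there is a family $\Dd$ of $\Oh(t/\log t)$ nonempty subsets of $[t]$ with the following property. If $z_1,\dots,z_t$ are nonnegative integers and $\sum_{i\in D}z_i=|D|$ for all $D\in\Dd$, then $z_1=\dots=z_t=1$.
\end{lemma}

\begin{proof}
For bounded $t$ take all singletons. For large $t$, take the set $[t]$ and $m=\lceil20t/\log t\rceil$ independent uniformly random subsets, and discard the empty ones.

Let $z\ne(1,\dots,1)$ have sum $t$, and put $u_i=z_i-1$. Then $u$ has $w\ge1$ entries equal to $-1$, and its other entries are nonnegative with sum $w$. The number of such vectors $u$ is at most
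\[
\binom tw\binom{t+w-1}{w}\le(4t/w)^{2w}.
\]
Fix $u$ and condition on a random set $D$ outside the $w$ negative positions. Then $\sum_{i\in D}u_i=0$ holds only if $D$ contains one particular number of these positions. This has probability at most $2^{-w}\binom{w}{\lfloor w/2\rfloor}\le(w+1)^{-1/2}$.

For $w\le\sqrt t$ there are at most $2^{2\sqrt t\log(4t)}$ vectors, and each passes all $m$ random tests with probability at most $2^{-m/2}$. For $w>\sqrt t$ there are at most $2^{4t}$ vectors, and each passes with probability at most $t^{-m/4}\le2^{-5t}$. Summing over $w\le t$, the probability that some vector passes is less than $1$ for large $t$.
\end{proof}

\section{From \textsc{Chromatic Number} to \textsc{Balanced Partition}}\label{sec:partition}

This section proves the statement from which all our lower bounds follow.

\begin{theorem}\label{thm:partition}
Unless CH fails, there is $\pi>0$ such that, for every sufficiently large $K$, \BP cannot be solved in time $\Oh(2^{\pi n})$.
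\end{theorem}

We first observe that any instance with small sets can be made balanced.

\begin{lemma}\label{lem:merge}
Let $K\ge4$ and $K'\ge1$. An instance of \textsc{$K'$-Partition} whose sets have size at most $n/K$ can be reduced, in time $2^{\Oh(H(2/K))n}\poly(n)$, to a list of $\poly(n)$ instances of \BP on the same universe.
\end{lemma}

\begin{proof}
Try all ways of prescribing one size, at most $n/K$, for each family so that the sizes sum to $n$. Delete the sets of other sizes. Go through the families in order and put them into groups, closing a group as soon as its total size reaches $n/K$. A closed group has total size at most $2n/K$.

If $K$ groups get closed, then the remaining families have size zero, and we add them to the last group. Otherwise the remaining families form one more group, and we add empty groups until there are $K$ groups.

Replace each group by the family of all unions of pairwise disjoint sets, one from each of its families. An empty group gives $\{\emptyset\}$. These unions can be computed by adding one family at a time, and there are never more than $2^{H(2/K)n}$ of them.
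\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Suppose that for every $\pi>0$ there are infinitely many $K$ for which \BP is solvable in time $\Oh(2^{\pi n})$. Applying this with $\pi/2$ and a large $K$, and using Lemma~\ref{lem:merge}, we get:
\begin{equation}\tag{$*$}\label{eq:star}
\begin{minipage}{0.86\textwidth}
For every $\pi>0$ there is $\delta>0$ such that, for every $K'$, instances of \textsc{$K'$-Partition} whose sets have size at most $\delta|U|$ are solvable in time $\Oh(2^{\pi|U|})$.
\end{minipage}
\end{equation}
Fix $0<\varepsilon\le1/2$. We compute the chromatic number of an $n$-vertex graph $G=(V,E)$ in time $2^{(H(\varepsilon)+3\varepsilon)n}\poly(n)$. Since $\varepsilon$ is arbitrary, this refutes CH.

\medskip\noindent\emph{The scales.}
Let $J=\lceil1/\varepsilon\rceil$. We define $1=\delta_0>\delta_1>\dots>\delta_J>0$, together with some auxiliary constants for each $j<J$. Given $\delta_j$, put $q=\lceil1/\delta_j\rceil$. Let $D$ be the constant of Lemma~\ref{lem:sparse} for width $q+1$ and parameter $\varepsilon/(q+1)$, and put $C=1+2(q+1)D$. Let $\delta$ be given by~\eqref{eq:star} for $\pi=\varepsilon/C$. Choose $\delta_{j+1}<\delta_j$ so small that
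\[
2\delta_{j+1}\le\min(\delta,\varepsilon)\qquad\text{and}\qquad H(2\delta_{j+1})\le\varepsilon.
\]

Consider an optimal coloring of $G$. At scale $j$, call a color class \emph{large} if it has more than $\delta_jn$ vertices, \emph{small} if it has at most $\delta_{j+1}n$ vertices, and \emph{medium} otherwise. A class is medium at no more than one scale. Hence there is a scale at which the medium classes contain at most $n/J\le\varepsilon n$ vertices in total.

At this scale there are at most $q$ large classes. The small classes can be packed greedily into $K_1=\lfloor1/\delta_{j+1}\rfloor+1$ groups, possibly empty, each with at most $2\delta_{j+1}n$ vertices.

The algorithm tries all choices of
\begin{itemize}
\item a scale $j<J$;
\item a set $M\subseteq V$ of size at most $\varepsilon n$, meant to be the union of the medium classes;
\item a number $p\le q$ of large classes;
\item numbers $c_1,\dots,c_{K_1}\in\{0,\dots,n\}$ of classes in the groups.
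\end{itemize}
Call a choice \emph{feasible} if $V\setminus M$ can be partitioned into a $p$-colorable set and sets $S_1,\dots,S_{K_1}$ with $|S_i|\le2\delta_{j+1}n$ and $\chi(G[S_i])\le c_i$. A feasible choice gives a coloring of $G$ with at most
\[
\chi(G[M])+p+c_1+\dots+c_{K_1}
\]
colors. By the above, some feasible choice gives at most $\chi(G)$ colors. The value $\chi(G[M])$ can be computed in time $2^{\varepsilon n}\poly(n)$~\cite{BHK}. It remains to test feasibility.

\medskip\noindent\emph{The large classes.}
For $v\in V\setminus M$, introduce a variable $y_v$, meaning that $v$ lies in one of the sets $S_i$, and variables $z_{v,1},\dots,z_{v,p}$. Let $\varphi$ consist of the clauses
\[
y_v\vee z_{v,1}\vee\dots\vee z_{v,p}\quad(v\in V\setminus M),\qquad
\neg z_{u,c}\vee\neg z_{v,c}\quad(uv\in E(G-M),\ c\in[p]).
\]
An assignment to the variables $y_v$ extends to a satisfying assignment exactly when $\{v:y_v=0\}$ is $p$-colorable. The formula has width at most $q+1$ and at most $(q+1)n$ variables. By Lemma~\ref{lem:sparse}, it is a disjunction of at most $2^{\varepsilon n}$ formulas $\psi$ in which every variable occurs at most $D$ times. We build one partition instance for each $\psi$.

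\medskip\noindent\emph{The partition instance.}
The universe $U$ contains the vertices of $V\setminus M$. For each clause $\kappa$ of $\psi$ and each variable $x$ of $\kappa$, it also contains two elements $(x,\kappa,0)$ and $(x,\kappa,1)$. This makes at most $Cn$ elements, and we add dummy elements so that $|U|=Cn$. We create the following \emph{elementary} families.
\begin{enumerate}
\item For each variable $x$, a family with one set for each value $\beta\in\{0,1\}$. This set contains $(x,\kappa,1-\beta)$ for all clauses $\kappa$ in which $x$ occurs. If $x=y_v$ and $\beta=0$, it also contains $v$.
\item For each clause $\kappa$, a family with one set for each assignment $\sigma$ to the variables of $\kappa$ that satisfies $\kappa$. This set contains $(x,\kappa,\sigma(x))$ for all variables $x$ of $\kappa$.
\item For each dummy element, the family containing only its singleton.
\end{enumerate}
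In addition, for $i\in[K_1]$ we create the family
\[
\Ff_i=\{S\subseteq V\setminus M:\ |S|\le2\delta_{j+1}n,\ \chi(G[S])\le c_i\}.
\]

The elements $(x,\kappa,0)$ and $(x,\kappa,1)$ occur only in the families of $x$ and $\kappa$. They are both covered exactly once if and only if the choices in these two families satisfy $\sigma(x)=\beta$. So a partition corresponds to a satisfying assignment of $\psi$, together with sets from $\Ff_1,\dots,\Ff_{K_1}$ that partition $\{v:y_v=1\}$. Hence the choice is feasible if and only if the instance for some $\psi$ has a solution.

There are $\Oh(n)$ elementary families. Each has at most $2^{q+1}$ sets, of size at most $D+q+1$. Put
\[
\eta=\min\Bigl(\frac{\varepsilon}{q+1},\ \frac{\delta}{D+q+1}\Bigr),
\]
and divide the elementary families into a constant number of bundles, each with at most $\eta n$ families. Replace each bundle by the family of all unions of pairwise disjoint sets, one from each of its families. The resulting instance is equivalent to the previous one. Its number of families is bounded by a constant, and all its sets have size at most $\delta n\le\delta|U|$. By~\eqref{eq:star}, it can be solved in time $\Oh(2^{\varepsilon n})$.

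\medskip\noindent\emph{Running time.}
The bundles are computed in time $2^{\varepsilon n}\poly(n)$. The families $\Ff_i$ are computed in time $2^{H(2\delta_{j+1})n}\,2^{2\delta_{j+1}n}\poly(n)\le2^{2\varepsilon n}\poly(n)$. There are $2^{H(\varepsilon)n}\poly(n)$ choices, and at most $2^{\varepsilon n}$ formulas $\psi$ for each. The total time is $2^{(H(\varepsilon)+3\varepsilon)n}\poly(n)$.
\end{proof}

For the rest of the paper we assume CH and let $\pi$ be the constant of Theorem~\ref{thm:partition}.

\section{Hardness of \Lcol}\label{sec:list}

We first trade elements for demands, and then express the resulting instances as covering and coloring problems.

\subsection{Compressing the universe}

A \emph{demand instance} consists of a set $R$ of \emph{rows}, a positive integer demand $d(\rho)$ for each row $\rho$, and families $\Gg_1,\dots,\Gg_K$ of subsets of $R$. A solution picks $T_i\in\Gg_i$ for every $i$ so that each row $\rho$ belongs to $T_i$ for at least $d(\rho)$ indices $i$.

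\begin{lemma}\label{lem:compress}
There is an absolute constant $A$ with the following property. Let $t\ge2$ and $K\ge2t^3$. An instance of \BP with $n$ elements and $m$ sets can be reduced, in time $2^{n/t}m^{\Oh(1)}\poly(n)$, to a list of $2^{n/t}\poly(n)$ demand instances. Each of them has $K$ families, at most $m$ sets, at most $An/\log t$ rows, and demands at most $t$.
\end{lemma}

\begin{proof}
Let $L=\lfloor n/t\rfloor$, so $L\ge n/(2t)$. Set aside fewer than $t$ \emph{leftover} elements. Split the others into $t$ blocks, and index each block by $\mathbb Z_L$. For a vector $\lambda\in\mathbb Z_L^t$ of shifts and $j\in\mathbb Z_L$, \emph{column} $j$ consists of the element with index $j+\lambda_\beta$ from each block $\beta\in[t]$. We say that this element has \emph{position} $\beta$ in the column.

Suppose that $S_1,\dots,S_K$ is a solution. Call a column \emph{crowded} if some $S_i$ contains two of its elements. For a uniformly random $\lambda$, two elements from different blocks lie in the same column with probability $1/L$. So the expected number of crowded columns is at most
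\[
\sum_{i=1}^K\frac{|S_i|^2}{2L}\le\frac{n^2}{KL}\le\frac{2tn}{K}\le\frac n{t^2}.
\]
We try all vectors $\lambda$ and all sets $X$ of at most $n/t^2$ columns. For some choice, $X$ is the set of crowded columns.

For each choice, delete every set that has two elements in a column outside $X$. Let $\Dd$ be the family from Lemma~\ref{lem:detect}, and create the following rows.
\begin{enumerate}
\item For each element that is leftover or lies in a column of $X$, a row with demand $1$. A set $S$ \emph{meets} this row if it contains the element.
\item For each column $j\notin X$ and each $D\in\Dd$, a row $(j,D)$ with demand $|D|$. A set $S$ \emph{meets} this row if it contains an element of column $j$ whose position is in $D$.
\end{enumerate}
The number of rows is at most $t+n/t+|\Dd|n/t\le An/\log t$.

Let $T(S)$ be the set of rows met by $S$. We also try all vectors $(e_1,\dots,e_K)$ of nonnegative integers whose sum is the total demand. For each of them we output the instance with families
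\[
\Gg_i=\{T(S):\ S\in\Ff_i\text{ was not deleted, and }|T(S)|=e_i\}.
\]
The number of instances is at most $L^t\,2^L\poly(n)=2^{n/t}\poly(n)$.

If $S_1,\dots,S_K$ is a solution and $X$ is its set of crowded columns, then no $S_i$ is deleted. Moreover, every row $\rho$ is met by exactly $d(\rho)$ of these sets. So the instance with $e_i=|T(S_i)|$ has a solution.

Conversely, let $T(S_1),\dots,T(S_K)$ be a solution of an output instance. Their sizes sum to the total demand, so every row $\rho$ is met exactly $d(\rho)$ times. Thus each element with a row of its own lies in exactly one $S_i$. Consider a column $j\notin X$, and let $z_\beta$ be the number of sets $S_i$ that contain its element in position $\beta$. No $S_i$ contains two elements of this column, so the row $(j,D)$ is met exactly $\sum_{\beta\in D}z_\beta$ times. Hence $\sum_{\beta\in D}z_\beta=|D|$ for all $D\in\Dd$, and Lemma~\ref{lem:detect} gives $z_\beta=1$ for all $\beta$. So the sets $S_i$ partition the universe.
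\end{proof}

\subsection{Covering and coloring}

\thmmsc*

\begin{proof}
A demand instance is turned into an instance of \MSC as follows. Add $K$ new elements $o_1,\dots,o_K$ with demand $1$. Replace every $T\in\Gg_i$ by $T\cup\{o_i\}$, and set the budget to $K$. A cover within this budget takes exactly one set from each family, so the two instances are equivalent.

Put $\gamma=\pi/(4A)$, and let $b\ge\max(2,4/\pi)$. Suppose that the stated running time is achievable for this $b$. Apply Lemma~\ref{lem:compress} with $t=b$ to an instance of \BP with $n$ elements and $m$ sets, where $K\ge2b^3$. The instance is then solved in time
\[
2^{n/b}\cdot b^{\gamma(An/\log b+K)}\cdot m^{e}\poly(n)\le2^{\pi n/2}\,m^e\poly(n),
\]
where $e$ does not depend on $K$. Since $m\le K\,2^{H(2/K)n}$, this is $\Oh(2^{\pi n})$ for all large $K$. This contradicts Theorem~\ref{thm:partition}.
\end{proof}

\begin{lemma}\label{lem:tolist}
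Consider a demand instance with rows $R$, demands at most $t$, and $K$ nonempty families with $m$ sets in total. In polynomial time one can construct an equivalent instance of \Lcol on the complete bipartite graph $K_{K,|R|}$, with $a\le m+\max(m,t)\,(K+|R|)$.
\end{lemma}

\begin{proof}
Create a color $(i,T)$ for each $i\in[K]$ and $T\in\Gg_i$. One side of the graph has a vertex $v_i$ for each $i\in[K]$, with list $\{i\}\times\Gg_i$ and quota $|\Gg_i|-1$. The other side has a vertex $u_\rho$ for each row $\rho$, with list $\{(i,T):\rho\in T\}$ and quota $d(\rho)$. Put $b=\max(m,t)$. To the list of each vertex with quota $\beta$, add $b-\beta$ private colors that appear in no other list.

Given a solution $T_1,\dots,T_K$, let every vertex take its private colors. In addition, let $v_i$ take all colors $(i,T)$ with $T\ne T_i$, and let $u_\rho$ take $d(\rho)$ of the colors $(i,T_i)$ with $\rho\in T_i$. This is a valid coloring.

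Conversely, in a valid coloring each vertex takes at least its quota of non-private colors. So $v_i$ leaves at most one color $(i,T)$ unused. Let $T_i$ be the corresponding set, or an arbitrary member of $\Gg_i$ if there is none. The vertex $u_\rho$ takes at least $d(\rho)$ non-private colors, and no $v_i$ takes any of them. Hence $\rho\in T_i$ for at least $d(\rho)$ indices $i$.
\end{proof}

\thmlist*

\begin{proof}
Suppose that such an algorithm exists, with $c\ge2$. Choose $t$ so that $1/t+A\log c/\log t\le\pi/2$. Given an instance of \BP with $K\ge2t^3$, apply Lemma~\ref{lem:compress}. Discard the demand instances that have an empty family, and apply Lemma~\ref{lem:tolist} to the others. The total running time is
\[
2^{n/t}\cdot c^{An/\log t+K}\cdot m^e\poly(n)\le2^{\pi n/2}\,m^e\poly(n),
\]
where $e$ does not depend on $K$. As before, this is $\Oh(2^{\pi n})$ for all large $K$, which contradicts Theorem~\ref{thm:partition}.
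\end{proof}

\section{From \textsc{Balanced Partition} to \textsc{Clique} and CSP}\label{sec:clique}

A solution of a balanced instance is a $K$-clique in the disjointness graph of its sets. This graph may have $2^{\Theta(n\log K/K)}$ vertices, so we cover it by few subgraphs with only $2^{\Oh(n/K)}$ vertices each.

\thmclique*

\begin{proof}
Let $0<\alpha\le1/8$ be a constant to be fixed at the end, and put $h=H(4\alpha)$. Let $K\ge1/\alpha$, and suppose that \textsc{$K$-Clique} can be solved in time $\Oh(N^{\alpha K})$. Consider an instance $\Ff_1,\dots,\Ff_K$ of \BP. Put
\[
X=\{(i,S):i\in[K],\ S\in\Ff_i\}.
\]
Since $2/K\le4\alpha$, we have $|X|\le K\,2^{hn}$.

A \emph{packing} is a subset of $X$ whose pairs have distinct indices and pairwise disjoint sets. Its \emph{type} is the pair $(I,Z)$, where $I$ is the set of its indices and $Z$ is the union of its sets. Give the members of $X$ the weights $2^0,2^1,\dots,2^{|X|-1}$, so that different packings have different total weights. Call a packing \emph{canonical} if it is the lightest one of its type, and let $\Ss$ be the family of canonical packings. If the instance has a solution, then $\Ss$ contains a packing of size $K$.

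The family $\Ss$ is closed under taking subsets. Indeed, let $P\in\Ss$ and $Q\subseteq P$. If $Q'$ were a lighter packing of the same type as $Q$, then $(P\setminus Q)\cup Q'$ would be a lighter packing of the same type as $P$.

Put $\ell=\lceil\alpha K\rceil\le2\alpha K$. A packing of size at most $\ell$ covers at most $2\ell n/K\le4\alpha n$ elements. Each type has at most one canonical packing, so
\[
|\Ss_{\le\ell}|\le2^K2^{hn}<d^\ell,\qquad\text{where }d=2^{(hn+K+1)/\ell}.
\]
The family $\Ss_{\le\ell}$ can be computed in time $2^{\Oh(h)n}\poly(n)$ by dynamic programming over types. For $I\neq\emptyset$ and $i=\max I$, the canonical packing of type $(I,Z)$ is the lightest packing obtained by adding a pair $(i,S)$ with $S\subseteq Z$ to the canonical packing of type $(I\setminus\{i\},Z\setminus S)$.

By Lemma~\ref{lem:containers}, in time $2^{\Oh(h)n}\poly(n)$ we can list $\Oh(2^{hn})$ sets $Y\subseteq X$ such that every canonical packing is contained in one of them. Each has size
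\[
|Y|<2\ell d=\Oh\bigl(2^{hn/(\alpha K)}\bigr).
\]
For each $Y$, form the graph on $Y$ in which two pairs are adjacent if they have different indices and disjoint sets. A $K$-clique in this graph is a packing of size $K$. Since the instance is balanced, such a packing is a solution. Conversely, if there is a solution, then one of these graphs contains a $K$-clique.

Each graph is tested in time $\Oh(|Y|^{\alpha K})=\Oh(2^{hn})$. So \BP is solved in time $2^{\Oh(h)n}\poly(n)$, with an absolute constant in the exponent. Fix $\alpha$ so small that this is $\Oh(2^{\pi n})$. By Theorem~\ref{thm:partition}, the assumed algorithm can then exist for only finitely many $K$.
\end{proof}

To obtain a sparse constraint graph, we do not compare the sets in pairs. We pass their elements through a butterfly network instead.

\thmcsp*

\begin{proof}
Let $K=2^d\ge8$, and index the families of an instance of \BP by $\{0,1\}^d$. We shall split the universe into blocks $U_j$, also indexed by $j\in\{0,1\}^d$. For a binary word $p$, let $U_p$ be the union of the blocks whose index starts with $p$. Given sets $S_i\in\Ff_i$ and a binary word $s$, let $S^s$ be the union of the sets whose index ends with $s$.

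Suppose that the sets $S_i$ form a solution. We want blocks such that
\begin{equation}\label{eq:load}
|U_p\cap S^s|\le4n/K\qquad\text{whenever }|p|+|s|=d.
\end{equation}
Cut $U$ into $M=2K^2(d+1)$ pieces of size at most $2n/M$, and put each piece into a uniformly random block, independently. For $|p|+|s|=d$, the set $S^s$ is a union of $2^{|p|}$ sets, and each piece lands in $U_p$ with probability $2^{-|p|}$. So $|U_p\cap S^s|$ has mean at most $2n/K$ and variance at most $(2n/M)(2n/K)$. By Chebyshev's inequality, it exceeds $4n/K$ with probability at most $K/M$. There are $K(d+1)$ pairs $(p,s)$, so some assignment of the pieces satisfies~\eqref{eq:load}. We try all $K^M$ assignments.

For each assignment we build a CSP. It has a variable $T_{p,s}$ for each pair of words with $|p|+|s|=d$, which ranges over the subsets of $U$ of size at most $4n/K$. Write $\epsilon$ for the empty word. We restrict the domains so that $T_{\epsilon,i}\in\Ff_i$ and $T_{j,\epsilon}=U_j$. For $|p|+|s|=d-1$ and $x\in\{0,1\}$, we add the constraint
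\[
T_{px,s}=(T_{p,0s}\cup T_{p,1s})\cap U_{px}.
\]

If a solution satisfies~\eqref{eq:load}, then $T_{p,s}=U_p\cap S^s$ satisfies the CSP. Conversely, take a satisfying assignment and put $S_i=T_{\epsilon,i}$. By induction on $|p|$ we get $T_{p,s}=U_p\cap S^s$. For $|p|=d$ this says that the sets $S_i$ cover every block. Since the instance is balanced, they form a solution.

The CSP has $Kd$ ternary constraints, and each variable occurs in at most three of them. Replace each constraint by a new variable that ranges over its satisfying triples, and join it by binary constraints to its three original variables. This gives an equivalent binary CSP of maximum degree three, with $k=3Kd$ constraints. Its domains have size at most
\[
N=2^{3H(4/K)n}=2^{\Oh(d/K)n},
\]
and it is constructed in time $N^{\Oh(1)}\poly(n)$. As $\log k\ge d$, an algorithm with exponent $\eta k/\log^2k$ solves it in time $\Oh(2^{\Oh(\eta)n})$. If $\eta\to0$ as $k\to\infty$, then \BP is solvable in time $\Oh(2^{\pi n})$ for all large $d$. This contradicts Theorem~\ref{thm:partition}.
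\end{proof}

\section{Low-degree testing}\label{sec:mono}

The input of \Mono is an arithmetic circuit $C$ that computes a homogeneous polynomial of degree $k$. The question is whether this polynomial has an \emph{$r$-monomial}, that is, a monomial in which every variable has degree at most $r$. As in~\cite{BKPSW}, we store digits in the exponents. The circuit below uses only additions and multiplications, and the argument works over any field.

\thmmono*

\begin{proof}
Suppose that such an algorithm exists. Let $K\ge2$, and let $G$ be a graph with vertex set $\{0,\dots,N-1\}$, where $N\ge2$. Choose $r$ so large that $3K^2g(r)\le\log(r+1)$. Write each vertex $w$ in base $r+1$, with digits $w_1,\dots,w_D$, where $D=\lceil\log N/\log(r+1)\rceil$.

For distinct $u,v\in[K]$ and $j\in[D]$, introduce variables $x_{uvj}$ and $\bar x_{uvj}$, and put
\[
\mu_{uv}(w)=\prod_{j=1}^Dx_{uvj}^{\,w_j}\,\bar x_{uvj}^{\,r-w_j},\qquad
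\bar\mu_{uv}(w)=\prod_{j=1}^Dx_{uvj}^{\,r-w_j}\,\bar x_{uvj}^{\,w_j}.
\]
In $\mu_{uv}(w)\bar\mu_{uv}(w')$, the variables $x_{uvj}$ and $\bar x_{uvj}$ have degrees $r+w_j-w'_j$ and $r-w_j+w'_j$. So this product is an $r$-monomial if and only if $w=w'$.

With a fresh variable $y$ for each summand, define
\[
P=\prod_{u\in[K]}\Bigl(\sum_{w}y_{u,w}\prod_{v\ne u}\mu_{uv}(w)\Bigr)\cdot
\prod_{u<v}\Bigl(\sum_{(w,w')}y_{u,v,w,w'}\,\bar\mu_{uv}(w)\,\bar\mu_{vu}(w')\Bigr),
\]
where $w$ ranges over the vertices and $(w,w')$ over the ordered pairs of adjacent vertices. A term of the expansion picks a vertex for every $u$ and an edge for every pair $u<v$. Different terms contain different $y$-variables, so nothing cancels. A term is an $r$-monomial exactly when each edge joins the vertices picked for its two indices. Hence $P$ has an $r$-monomial if and only if $G$ has a $K$-clique.

The polynomial $P$ is homogeneous of degree
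\[
k=2rDK(K-1)+K(K+1)/2\le3rK^2D,
\]
and it has a circuit of size $\Oh(N^2K^2Dr)$. By the choice of $r$,
\[
2^{g(r)k/r}\le(r+1)^D\le(r+1)N.
\]
Thus for every $K$ we solve \textsc{$K$-Clique} in time $\Oh(N^e)$, with $e$ independent of $K$. This contradicts Theorem~\ref{thm:clique}.
\end{proof}

\end{document}
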